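\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hl}{\mathrm{H}}
\newcommand{\pD}{{}^{\mathrm{p}}\mathcal{D}}
\newcommand{\ptau}{{}^{\mathrm{p}}\tau}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\title{A short construction of Artin perverse sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

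\begin{document}

\begin{abstract}
We give a short proof of Ruimy's theorem that the perverse t-structure restricts to the category $\D^A(S,\Z_\ell)$ of Artin $\ell$-adic complexes when $S$ is excellent of dimension at most $2$, or of dimension $3$ with separably closed or real closed residue fields at its closed points.

At a point of codimension at most $2$, the question comes down to a single ordinary cohomology sheaf, which can be controlled by normalization. The argument treats both cases at once and works directly with integral coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In this paper, we give an elementary construction of the abelian category of Artin perverse sheaves. Let $S$ be an excellent noetherian scheme with a dimension function, and let $\ell$ be a prime invertible on $S$. The sheaves $f_*\Z_{\ell,X}$, where $f\colon X\to S$ is finite, generate a thick subcategory $\D^A(S,\Z_\ell)$ of $\D^b_c(S,\Z_\ell)$, whose objects are called \emph{Artin $\ell$-adic complexes}. The problem is to show that perverse truncation preserves this subcategory.

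The question has its origin in the theory of motives. Artin complexes are the $\ell$-adic counterpart of Artin motives, one of the few classes of motives on which the ordinary motivic t-structure is known to exist (see \cite{plh}), so they indicate what to expect from the perverse motivic t-structure. The following answer is the main result of \cite{aps}, and it is the statement we reprove (Theorem~\ref{main}).

\begin{theorem*}[Ruimy]
Suppose either that $\dim(S)\leqslant 2$, or that $\dim(S)=3$ and every closed point of $S$ has a separably closed or real closed residue field. Then the perverse t-structure of $\D^b_c(S,\Z_\ell)$ restricts to $\D^A(S,\Z_\ell)$.
\end{theorem*}

Ruimy also shows that the conclusion fails for $\mathbb{A}^3$ over a finite field \cite[\S3.5]{aps}.

The proof in \cite[\S3.3]{aps} uses two gluing lemmas and the affine Lefschetz theorem to reduce to the study of perverse sheaves of the form ${}^{\mathrm p}\Hl^{-1}(\iota^*\,{}^{\mathrm p}\Hl^{-1}(i^*Rj_*N))$. These are analyzed by means of Lipman's resolution of singularities, absolute purity and a spectral sequence of Rapoport--Zink type. A further argument deals with $3$-folds \cite[\S3.4]{aps}. The later motivic version in dimension at most $2$ \cite{am2} rests on an Artin vanishing theorem, on computations of the Artin truncation functor $\omega^0$ and again on gluing. We know of no other proof.

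Our argument calls on none of these tools. We take for granted the elementary formalism of constructible sheaves and the existence of the perverse t-structure on $\D^b_c(S,\Z_\ell)$, which the statement presupposes. Beyond that, the geometric input is the finiteness of normalization.

We first express the Artin condition in terms of stalks. As in \cite{aps}, a Galois representation is \emph{of Artin origin} if it is a successive extension of representations with finite image.

\begin{proposition*}[Proposition~\ref{criterion}]
A constructible complex is Artin if and only if the stalks of its ordinary cohomology sheaves at all points of $S$ are of Artin origin.
\end{proposition*}

The theorem then follows from a statement which holds in any dimension.

\begin{proposition*}[Proposition~\ref{codim2}]
Let $K$ be an Artin complex and let $x$ be a point with $\dim\mathcal{O}_{S,x}\leqslant 2$. Then the stalks at $x$ of the ordinary cohomology sheaves of $\ptau_{\leqslant 0}K$ are of Artin origin.
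\end{proposition*}

To prove it, we take \emph{ordinary} cohomology in the \emph{perverse} truncation triangle $P\to K\to Q$. Say that the dimension function vanishes at $x$. Then $P_x$ lies in degrees $\leqslant 0$, while $Q$ lies in degrees $\geqslant -1$ near $x$. The only sheaf to be understood is therefore $\Hl^{-1}(Q)$. Its generic stalks are of Artin origin, and it has no nonzero subsheaf with nowhere dense support. Such a sheaf is a successive extension of subsheaves of finite direct images of constant sheaves, so all its stalks are of Artin origin.

This reduction to one sheaf is our contribution; the auxiliary statements all have antecedents. Proposition~\ref{criterion} is a pointwise form of Ruimy's description of Artin complexes by stratifications \cite[\S2.4]{aps}, and pointwise criteria for Artin motives appear in \cite{plh,tubach}. Lemma~\ref{permutation} is the case of $\Z_\ell$ in a generation theorem of Rouquier and Balmer--Gallauer \cite{bg}; like the latter, we separate a torsion part from a rational part and use a Sylow subgroup. Lemma~\ref{quotient} is modeled on the classical embedding of a constructible torsion sheaf into finite direct images of constant sheaves \cite[IX.2.14]{sga4}. Normalization in a finite \'etale cover is also used in \cite[\S3.3]{aps}, and the role of finite Galois groups in dimension $3$ was observed in \cite[\S3.4]{aps}. We prove all the auxiliary statements below.

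\section{Preliminaries}

Throughout, schemes are \textbf{noetherian}, \textbf{excellent} and of \textbf{finite dimension}, and $\ell$ is a prime number \textbf{invertible} on them. We use two consequences of excellence \cite[7.8.3]{ega4}: an integral scheme has a dense normal open subscheme, and its normalization in a finite extension of its function field is finite over it.

We index t-structures cohomologically. A full subcategory of a stable category is \emph{thick} if it contains $0$ and is closed under shifts, cones and direct summands. A t-structure restricts to a thick subcategory as soon as its truncation functor $\tau_{\leqslant 0}$ preserves that subcategory, since the other truncation is a cone. The absolute Galois group of a field $k$ is written $G_k$.

\subsection{Representations of Artin origin}

A \emph{representation} of a profinite group $\pi$ is a finitely generated $\Z_\ell$-module with a continuous linear action of $\pi$.

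\begin{definition}
An \emph{Artin filtration} of length $r$ of a representation $M$ is a chain of subrepresentations
\[0=M_0\subseteq M_1\subseteq\dots\subseteq M_r=M\]
such that $\pi$ acts on each $M_i/M_{i-1}$ through a finite quotient. If such a filtration exists, $M$ is \emph{of Artin origin}.
\end{definition}

An Artin filtration induces one of the same length on any subrepresentation and on any quotient, and Artin filtrations can be concatenated in an extension. Representations of Artin origin therefore form a Serre subcategory: if $M'\to M\to M''$ is exact and $M'$, $M''$ are of Artin origin, so is $M$.

\subsection{Permutation modules}

\begin{lemma}\label{permutation}
Let $G$ be a finite group and let $\mathcal{C}$ be a class of finitely generated $\Z_\ell[G]$-modules, closed under isomorphisms and direct summands. Suppose that $\mathcal{C}$ contains $\Z_\ell[G/H]$ for every subgroup $H$, and that whenever it contains two terms of a short exact sequence it contains the third. Then $\mathcal{C}$ contains every finitely generated $\Z_\ell[G]$-module $N$.
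\end{lemma}

\begin{proof}
Suppose first that $N$ is finite, and let $H$ be an $\ell$-Sylow subgroup of $G$. The class $\mathcal{C}$ contains $\F_\ell[G/H]$, the cokernel of multiplication by $\ell$ on $\Z_\ell[G/H]$. As $H$ is an $\ell$-group, $N|_H$ is a successive extension of copies of the trivial module $\F_\ell$. Hence $\Ind_H^G(N|_H)$ is a successive extension of copies of $\F_\ell[G/H]$ and lies in $\mathcal{C}$. Since $[G:H]$ is a unit in $\Z_\ell$, the module $N$ is a direct summand of it.

In general, choose a surjection $p\colon E=\Z_\ell[G]^m\to N$, with kernel $R$. By Maschke's theorem there is an equivariant projection $E\otimes\Q_\ell\to R\otimes\Q_\ell$. Clearing denominators gives an equivariant map $q\colon E\to R$ which is multiplication by a power of $\ell$ on $R$. Then
\[(p,q)\colon E\to N\oplus R\]
is injective, because $R$ is torsion free. Its cokernel is finite, because both sides have the same rank. So $N\oplus R$ lies in $\mathcal{C}$, and so does $N$.
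\end{proof}

\subsection{Reminders on \texorpdfstring{$\ell$}{l}-adic sheaves}

We work on the pro-\'etale site and refer to \cite[\S6]{bs} and \cite{hrs} for the formalism. The category $\D^b_c(S,\Z_\ell)$ has a bounded \emph{ordinary} t-structure, with truncations $\tau_{\leqslant n}$ and cohomology functors $\Hl^n$. Its heart is the abelian category of constructible $\Z_\ell$-sheaves; the words \emph{sheaf} and \emph{subsheaf} refer to this category. If $M$ is a finitely generated $\Z_\ell$-module, $M_X=\lim_n (M/\ell^nM)_X$ is the associated constant sheaf on $X$. Direct images of sheaves are \textbf{not derived}. We use the following standard facts.

\begin{enumerate}
\item[(S1)] For a point $x$ of $S$, the stalk $F_x$ of a sheaf $F$ at a geometric point over $x$ is a representation of $G_{k(x)}$. It is exact in $F$, and a sheaf whose stalks all vanish is zero.

\item[(S2)] A sheaf on an integral scheme is lisse on a dense open subscheme. Lisse sheaves on a connected scheme $U$ are equivalent to representations of $\pi_1^{\text{\'et}}(U)$. If moreover $U$ is normal with generic point $\eta$, the map $G_{k(\eta)}\to\pi_1^{\text{\'et}}(U)$ is surjective \cite[V.8.2]{sga1}.

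\item[(S3)] Inverse images, extensions by zero along immersions and direct images along finite morphisms are exact and preserve constructibility. For $f$ finite, the stalk $(f_*F)_x$ is the sum of the stalks of $F$ at the points of the geometric fiber over $x$. In particular, $f_*$ commutes with extension by zero.

\item[(S4)] If $X$ is normal and $v\colon V\to X$ is a dense open immersion, then $v_*M_V=M_X$.
\end{enumerate}

Let us recall why (S4) holds. A connected \'etale $X$-scheme $W$ is normal, hence irreducible, so $W\times_XV$ is nonempty and connected. This proves the formula on the \'etale site when $M$ is finite. The general case follows because $v_*$ commutes with the passage to the pro-\'etale site \cite[\S5.4]{bs} and with limits.

\subsection{Reminders on perverse truncations}

From now on, $S$ carries a \textbf{dimension function} $\delta\colon S\to\Z$. This means that $\delta$ drops by exactly $1$ under an immediate specialization. If $x$ is a specialization of a point $\eta\neq x$, a saturated chain of specializations from $\eta$ to $x$ shows that
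\begin{equation}\label{delta}
0<\delta(\eta)-\delta(x)\leqslant\dim\mathcal{O}_{S,x}.
\end{equation}

Write $i_y$ for the inclusion of a point $y$ of $S$. The \emph{perverse t-structure} on $\D^b_c(S,\Z_\ell)$ (see \cite[\S2.2]{bbd}, \cite{gabber}, and \cite[\S1.7]{aps} for the present setting) is given by
\begin{align*}
\pD^{\leqslant 0}&=\{K\mid \Hl^n(K)_y=0\text{ for all }y\in S\text{ and all }n>-\delta(y)\},\\
\pD^{\geqslant 0}&=\{K\mid \Hl^n(i_y^!K)=0\text{ for all }y\in S\text{ and all }n<-\delta(y)\}.
\end{align*}
Both conditions are local, so the truncation functors $\ptau_{\leqslant 0}$ and $\ptau_{\geqslant 1}$ commute with restriction to open subschemes. Apart from this, we only need the definition of $\pD^{\leqslant 0}$ and the orthogonality axiom
\begin{equation}\label{orth}
\Hom(C,\ptau_{\geqslant 1}K)=0\qquad\text{for all }C\in\pD^{\leqslant 0}.
\end{equation}

\section{Artin \texorpdfstring{$\ell$}{l}-adic complexes}

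In this section, we compare sheaves whose stalks are of Artin origin with finite direct images of constant sheaves. The dimension of $S$ is arbitrary.

\subsection{Pointwise Artin sheaves}

\begin{definition}
A sheaf $F$ on $S$ is \emph{Artin at a point $x$} if the representation $F_x$ of $G_{k(x)}$ is of Artin origin. It is \emph{pointwise Artin} if it is Artin at every point of $S$, closed or not.
\end{definition}

By (S1), pointwise Artin sheaves form a Serre subcategory of the category of sheaves. If $f\colon X\to S$ is finite and $M$ is a finitely generated $\Z_\ell$-module, then $f_*M_X$ is pointwise Artin: by (S3), its stalk at $x$ is a finite sum of copies of $M$, on which $G_{k(x)}$ acts by permuting the summands.

The following construction serves in both results of this section.

\begin{construction}\label{spread}
Let $F$ be a sheaf on $S$, let $\eta$ be a point and let $(M_i)_{0\leqslant i\leqslant r}$ be an Artin filtration of $F_\eta$. Let $Z$ be the closure of $\eta$, with its reduced structure. Choose a dense normal open subscheme $U$ of $Z$ on which $F$ is lisse; it can be taken as small as we wish.

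By (S2), the groups $G_{k(\eta)}$ and $\pi_1^{\text{\'et}}(U)$ have the same image in $\mathrm{Aut}(F_\eta)$. Hence the $M_i$ define lisse subsheaves of $F|_U$, and $\pi_1^{\text{\'et}}(U)$ acts on $\bigoplus_i M_i/M_{i-1}$ through a finite quotient $G$.

For a subgroup $H$ of $G$, let $V_H\to U$ be the connected finite \'etale cover with fiber $G/H$, and let $X_H$ be the normalization of $Z$ in the function field of $V_H$. Since $V_H$ is normal and finite over $U$, it is the inverse image of $U$ in $X_H$. We thus have morphisms
\[V_H\xrightarrow{\ v_H\ }X_H\xrightarrow{\ f_H\ }S,\]
where $X_H$ is normal, $v_H$ is a dense open immersion and $f_H$ is finite.
\end{construction}

\subsection{Description of Artin complexes by their stalks}

Recall that $\D^A(S,\Z_\ell)$ is the smallest thick subcategory of $\D^b_c(S,\Z_\ell)$ containing $f_*\Z_{\ell,X}$ for every finite morphism $f\colon X\to S$.

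\begin{proposition}\label{criterion}
An object $K$ of $\D^b_c(S,\Z_\ell)$ lies in $\D^A(S,\Z_\ell)$ if and only if all the sheaves $\Hl^n(K)$ are pointwise Artin.
\end{proposition}

\begin{proof}
By the Serre property, the complexes with pointwise Artin cohomology form a thick subcategory. It contains the generators of $\D^A(S,\Z_\ell)$, which gives one implication.

For the converse, since $K$ is bounded, it is enough to show that a pointwise Artin sheaf $F$ lies in $\D^A(S,\Z_\ell)$. We use noetherian induction on a closed subset $T$ outside which $F$ vanishes, the case $T=\varnothing$ being trivial. Apply Construction~\ref{spread} at a generic point $\eta$ of $T$, taking $U$ small enough to be open in $T$. If $u\colon U\to S$ is the immersion, there is an exact sequence
\[0\to u_!u^*F\to F\to F''\to 0\]
in which $F''$ is pointwise Artin and vanishes outside $T\setminus U$. By induction, $F''$ lies in $\D^A(S,\Z_\ell)$.

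A finitely generated $\Z_\ell[G]$-module $N$ defines a lisse sheaf on $U$; let $\Phi(N)$ be its extension by zero to $S$. The sheaf $u_!u^*F$ is a successive extension of the $\Phi(M_i/M_{i-1})$, so it remains to see that every $\Phi(N)$ lies in $\D^A(S,\Z_\ell)$. As $\Phi$ is exact, Lemma~\ref{permutation} reduces this to the case $N=\Z_\ell[G/H]$. In that case $\Phi(N)=(f_H)_*(v_H)_!\Z_{\ell,V_H}$, and we have an exact sequence
\[0\to\Phi(N)\to (f_H)_*\Z_{\ell,X_H}\to g_*\Z_{\ell,Y}\to 0,\]
where $Y$ is the reduced closed complement of $V_H$ in $X_H$ and $g=f_H|_Y$. Both $f_H$ and $g$ are finite, so $\Phi(N)$ lies in $\D^A(S,\Z_\ell)$.
\end{proof}

\subsection{Pointwise Artin quotients}

The next lemma propagates the Artin condition from one point to all of $S$, at the cost of passing to a quotient.

\begin{lemma}\label{quotient}
Let $F$ be a sheaf on $S$ which is Artin at a point $\eta$. Then there is a subsheaf $F'\subseteq F$ such that $F'_\eta=0$ and $F/F'$ is pointwise Artin.
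\end{lemma}

\begin{proof}
We use induction on the length $r$ of an Artin filtration $(M_i)$ of $F_\eta$. If $r=0$, take $F'=F$.

If $r>0$, put $M=M_r/M_{r-1}$, and let $V\xrightarrow{v}X\xrightarrow{f}S$ be given by Construction~\ref{spread} for the trivial subgroup of $G$. The lisse quotient of $F|_U$ defined by $M$ becomes constant on $V$. We obtain a map $\alpha\colon v^*f^*F\to M_V$ whose stalk at the generic point of $V$ is the projection $F_\eta\to M$. By adjunction and (S4), it corresponds to a map
\[\beta\colon F\to f_*v_*M_V=f_*M_X.\]

Let $E=\ker(\beta)$. The sheaf $F/E$ embeds into $f_*M_X$, so it is pointwise Artin. By adjunction again, $\alpha$ vanishes on $v^*f^*E$, so $E_\eta\subseteq M_{r-1}$. Thus $E_\eta$ has an Artin filtration of length $r-1$, and the induction hypothesis gives $F'\subseteq E$ with $F'_\eta=0$ and $E/F'$ pointwise Artin. The sheaf $F/F'$ is an extension of $F/E$ by $E/F'$, hence is pointwise Artin.
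\end{proof}

\section{The perverse t-structure}

\subsection{Perverse truncation in codimension 2 or less}

\begin{proposition}\label{codim2}
Let $K$ be an object of $\D^b_c(S,\Z_\ell)$ whose ordinary cohomology sheaves are pointwise Artin, and let $x$ be a point of $S$ with $\dim\mathcal{O}_{S,x}\leqslant 2$. Then $\Hl^n(\ptau_{\leqslant 0}K)$ is Artin at $x$ for every $n$.
\end{proposition}

\begin{proof}
Replacing $\delta$ by $\delta-c$ and $K$ by $K[-c]$ replaces $\ptau_{\leqslant 0}K$ by its shift $(\ptau_{\leqslant 0}K)[-c]$, so we may assume that $\delta(x)=0$. Passing to an open neighborhood of $x$, we may also assume that every irreducible component of $S$ contains $x$. By \eqref{delta}, we then have $\delta\leqslant 2$ on $S$, and the set
\[\Gamma=\{\eta\in S\mid\delta(\eta)=2\}\]
consists of generic points of $S$. In particular, it is finite.

Consider the exact triangle
\[P\to K\to Q,\qquad P=\ptau_{\leqslant 0}K,\quad Q=\ptau_{\geqslant 1}K.\]

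\textbf{Step 1:} \emph{We have $\Hl^n(Q)=0$ for $n\leqslant -2$.}

Since $\delta\leqslant 2$, the ordinary truncation $\tau_{\leqslant -2}Q$ belongs to $\pD^{\leqslant 0}$. By \eqref{orth}, the canonical map $\tau_{\leqslant -2}Q\to Q$ is zero. But it induces an isomorphism on $\Hl^n$ for $n\leqslant -2$.

\textbf{Step 2:} \emph{The sheaf $F=\Hl^{-1}(Q)$ is pointwise Artin.}

For $\eta\in\Gamma$ we have $\Hl^0(P)_\eta=0$, so $F_\eta$ is a quotient of $\Hl^{-1}(K)_\eta$ and $F$ is Artin at $\eta$. Lemma~\ref{quotient} gives a subsheaf $F^{(\eta)}\subseteq F$, with zero stalk at $\eta$, such that $F/F^{(\eta)}$ is pointwise Artin. It suffices to prove that
\[E=\ker\Big(F\to\bigoplus_{\eta\in\Gamma}F/F^{(\eta)}\Big)\]
is zero. The stalks of $E$ vanish on $\Gamma$, and $\delta\leqslant 1$ outside $\Gamma$. Hence $E[1]$ belongs to $\pD^{\leqslant 0}$. By Step 1 we have $F[1]=\tau_{\leqslant -1}Q$, and by \eqref{orth} the composite
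\[E[1]\to F[1]\to Q\]
is zero. On $\Hl^{-1}$ this composite is the inclusion of $E$ into $F$. Therefore $E=0$.

\textbf{Step 3:} \emph{Conclusion.}

For $n>0$ the stalk $\Hl^n(P)_x$ vanishes, because $\delta(x)=0$. For $n\leqslant 0$, the outer terms of the exact sequence
\[\Hl^{n-1}(Q)\to\Hl^n(P)\to\Hl^n(K)\]
are pointwise Artin, the first by Steps 1 and 2 and the last by assumption. So $\Hl^n(P)$ is pointwise Artin as well.
\end{proof}

\subsection{Artin perverse sheaves in dimension 3 or less}

\begin{theorem}\label{main}
Let $S$ be an excellent noetherian scheme with a dimension function and let $\ell$ be a prime invertible on $S$. Suppose that one of the following holds:
\begin{enumerate}
\item $\dim(S)\leqslant 2$;
\item $\dim(S)=3$ and every closed point of $S$ has a separably closed or real closed residue field.
\end{enumerate}
Then the perverse t-structure of $\D^b_c(S,\Z_\ell)$ restricts to a t-structure on $\D^A(S,\Z_\ell)$.
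\end{theorem}

\begin{proof}
Let $K$ be an object of $\D^A(S,\Z_\ell)$. We must show that $\ptau_{\leqslant 0}K$ lies in $\D^A(S,\Z_\ell)$. By Proposition~\ref{criterion}, the sheaves $\Hl^n(K)$ are pointwise Artin, and it suffices to check that the sheaves $\Hl^n(\ptau_{\leqslant 0}K)$ are Artin at every point $x$.

If $\dim\mathcal{O}_{S,x}\leqslant 2$, this is Proposition~\ref{codim2}. Otherwise we are in case (2) and $\dim\mathcal{O}_{S,x}=3=\dim(S)$, so $x$ is closed. Then $G_{k(x)}$ has order $1$ or $2$, and all its representations are of Artin origin.
\end{proof}

\begin{remark}
The proof shows where the bound on the dimension comes from. At a point $x$ with $\dim\mathcal{O}_{S,x}=3$ and $\delta(x)=0$, the complex $Q$ may start in degree $-2$. Step 3 then requires both $\Hl^{-2}(Q)$ and $\Hl^{-1}(Q)$, whereas the method of Step 2 reaches only the lower of the two. The counter-example of \cite[\S3.5]{aps} shows that some hypothesis at such points is necessary.
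\end{remark}

\end{document}
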